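\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\mathbf s}
\newcommand{\Fr}{\mathrm{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connected components in Kac-Moody flag varieties]{Connected components of closed Deligne-Lusztig varieties in Kac-Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Kac-Moody group of arbitrary type, we decide when a closed Deligne-Lusztig variety is nonempty and when two of its points lie in the same connected component. For a Weyl group element of full support, a single real number tells whether the variety is empty, has infinitely many components, or is connected. Special cases are Lusztig's connectedness theorem and, for unramified groups over local function fields, Mazur's inequality with its converse and the connectedness theorem of Viehmann, Chen-Kisin-Viehmann and Nie. In indefinite type the $\sigma$-centralizer can have arbitrarily many orbits on the set of components.
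\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Fix an algebraic closure $\kk$ of a finite field $\FF_q$. Let $G$ be the split simply connected Kac-Moody group over $\FF_q$ attached to an arbitrary generalized Cartan matrix. We write $B$ for its standard Borel subgroup, $(W,S)$ for its Weyl group and $\cB=G/B$ for its flag ind-variety over $\kk$. The $\kk$-points of $\cB$ are called chambers, and $\delta(c,c')\in W$ denotes the relative position of two chambers.

By a \emph{twisted Frobenius} we mean a morphism $\theta=\alpha\circ\Fr:\cB\to\cB$. Here $\Fr$ is the $q$-Frobenius morphism, and $\alpha$ is an automorphism of $\cB$ such that $\delta(\alpha c,\alpha c')=\sigma(\delta(c,c'))$ for some automorphism $\sigma$ of $(W,S)$. The basic example is $gB\mapsto b\sigma(g)B$, where $b\in G(\kk)$ and $\sigma$ is the Frobenius of a quasi-split form of $G$. The closed Deligne-Lusztig variety of $w\in W$ is
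$$X_{\le w}(\theta)=\{c\in\cB;\ \delta(c,\theta c)\le w\}.$$
We say $w$ has \emph{full support} if it lies in no proper $\sigma$-stable standard parabolic subgroup of $W$.

When $W$ is finite, $X_{\le w}(\theta)$ is connected for $w$ of full support, by a theorem of Lusztig (see \cite{BR}, \cite{Go}). When $W$ is affine, one obtains closed affine Deligne-Lusztig varieties. At hyperspecial level their nonemptiness is governed by Mazur's inequality (\cite{RR}, \cite{KR}, \cite{Ga}), and their connected components were found by Viehmann \cite{Vi}, Chen-Kisin-Viehmann \cite{CKV} and Nie \cite{N}. The unions over admissible sets at parahoric level were studied by He-Zhou \cite{HZ}, and their components were determined over all $p$-adic fields by Gleason-Lim-Xu \cite{GLX}. These results are formulated with Newton points and the dominance order, which rest on the decomposition of an affine Weyl group into a lattice and a finite group. In indefinite type there is no such decomposition. There He and Schremmer \cite{HS} recently computed the dimensions of Deligne-Lusztig varieties for split groups and $b=1$.

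In this paper we settle the questions of nonemptiness and of connected components for all $G$, $\theta$ and $w$.

\subsection{} Let $*$ be the Demazure product on $W$, and put
$$w^{[N]}=w*\sigma(w)*\cdots*\sigma^{N-1}(w).$$
If $w$ has full support, then $|v|_w=\min\{N\ge0;\ v\le w^{[N]}\}$ is finite for each $v\in W$. We define
$$\lambda(\theta,w)=\lim_{m\to\infty}\frac{|\delta(c,\theta^mc)|_w}{m}.$$
The limit exists and is independent of the chamber $c$ (see \S\ref{load}). It is the translation length of $\theta$, measured in steps of size $w$.

\begin{thm}\label{main}
Let $w\in W$ have full support.

(i) If $\lambda(\theta,w)>1$, then $X_{\le w}(\theta)$ is empty.

(ii) If $\lambda(\theta,w)=1$, then $X_{\le w}(\theta)$ has infinitely many connected components.

(iii) If $\lambda(\theta,w)<1$, then $X_{\le w}(\theta)$ is nonempty and connected.
\end{thm}

The components themselves are given by the next theorem, in which $w$ is arbitrary.

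\begin{thm}\label{crit}
Two points $c,c'\in X_{\le w}(\theta)$ lie in the same connected component if and only if, for some $N\ge1$,
$$\delta(c,\theta^Nc')\le w^{[N]}\quad\text{and}\quad\delta(c',\theta^Nc)\le w^{[N]}.$$
\end{thm}

This criterion reduces to one inside $W$. Call a chamber $c$ \emph{straight} if $\ell(\delta(c,\theta^Nc))=N\ell(\delta(c,\theta c))$ for all $N\ge1$.

\begin{thm}\label{comb}
(i) Every connected component of $X_{\le w}(\theta)$ contains a straight chamber.

(ii) Let $c,c'\in X_{\le w}(\theta)$ be straight, and put $x=\delta(c,\theta c)$ and $u=\delta(c,c')$. Then $\delta(c',\theta c')=u^{-1}x\sigma(u)$. The points $c,c'$ lie in the same connected component if and only if, for some $N\ge1$,
$$x^{[N]}\sigma^N(u)\le w^{[N]}\quad\text{and}\quad u^{-1}x^{[N]}\le w^{[N]}.$$
\end{thm}

\begin{rmk}
If $W$ is finite, then $\lambda(\theta,w)=0$ and Theorem \ref{main} is Lusztig's theorem. For a closed affine Deligne-Lusztig variety $X_{\preceq\mu}(b)$ in an affine Grassmannian, $\lambda$ is the largest ratio between corresponding coroot coefficients of the Newton point of $b$ and of the Galois average of $\mu$ (see \S\ref{affine}). Thus $\lambda\le1$ is Mazur's inequality, $\lambda<1$ is Hodge-Newton irreducibility, and Theorem \ref{main} (iii) gives a new proof of \cite[Theorem 1.1]{N}. One of our arguments uses imperfect fields, so Witt vector flag varieties are not covered. In particular we do not reprove \cite{GLX}.
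\end{rmk}

By \cite[Theorem 1.2]{N}, the $\sigma$-centralizer of $b$ is transitive on $\pi_0(X_{\preceq\mu}(b))$. This has no analogue in indefinite type, so in general the answer cannot be a coset space of the centralizer.

\begin{thm}\label{orbits}
For every $m\ge2$ there exist $G$ of indefinite type, $\theta$ and $w$ such that the centralizer of $\theta$ in $G(\kk)$ has exactly $m$ orbits on $\pi_0(X_{\le w}(\theta))$.
\end{thm}

The proofs in \cite{CKV} and \cite{N} pass to a Levi subgroup and write down connecting curves by means of root subgroups. We argue differently. A point of $X_{\le w}(\theta)$ is regarded as a $\theta$-periodic walk in the building, whose steps are dictated by a reduced word for $w$. Theorem \ref{crit} then says that two periodic walks lie in one component exactly when a walker can pass from each of them to the other.

Necessity is a degree estimate on curves. For sufficiency we let the walker greedily pursue a straight chamber which runs far ahead. The pursuit converges to a periodic walk, and two walks as above have the same limit. The main difficulty is to show that the limit stays in the component we started from. We achieve this by repeatedly discarding letters of $w$, in such a way that the limit no longer depends on how far ahead the target is.

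Several ingredients have antecedents. Demazure powers were used by He \cite{He2} to compute generic Newton points. The construction of straight chambers follows He \cite{He1} and Marquis \cite{Mar}. The dimension count for galleries goes back to Deodhar \cite{De} and Gaussent-Littelmann \cite{GL}. The idea of escaping from an affine stratum of positive dimension is taken from \cite{HZ}. Our pursuit is a periodic relative of the greedy facets of subword complexes \cite{PS}, and its limit is formed as in Loynes's construction of a stationary queue \cite{Lo}.

Section 2 lists the facts we need on buildings and flag varieties, and Section 3 produces straight chambers. In Section 4 we deduce Theorems \ref{main} and \ref{crit} from two propositions. Sections 5 and 6 introduce periodic walks and the pursuit; Theorem \ref{comb} is proved in Section 5. The two propositions are established in Sections 7 and 8. Section 9 treats affine Grassmannians and proves Theorem \ref{orbits}.

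\section{Preliminaries}

\subsection{}\label{build} Let $\ell$ and $\le$ be the length function and the Bruhat order of $W$, and let $r$ be the order of $\sigma$. We call $u$ a \emph{prefix} of $v$ if $\ell(v)=\ell(u)+\ell(u^{-1}v)$. The Demazure product is the associative product determined by $v*s=\max(v,vs)$ and $s*v=\max(v,sv)$ for $s\in S$. It preserves $\le$ in each variable, and $u$ is a prefix of $u*v$. We have $v\le s_1*\cdots*s_n$ if and only if $(s_1,\dots,s_n)$ contains a reduced word for $v$ as a subword. The map $v\mapsto\min(v,sv)$ also preserves $\le$.

The chambers form a building of type $(W,S)$, in which $\delta(gB,hB)=v$ means $g^{-1}h\in BvB$. Put $d(c,e)=\ell(\delta(c,e))$, and let $[c,e]$ be the set of chambers on minimal galleries from $c$ to $e$. We use the following standard facts (see \cite[Chapter 5]{AB}).

(a) $\delta(c,e)\le u*v$ if and only if there is a chamber $c'$ with $\delta(c,c')\le u$ and $\delta(c',e)\le v$.

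(b) The map $c'\mapsto\delta(c,c')$ is a bijection from $[c,e]$ onto the set of prefixes of $\delta(c,e)$. In particular, $c'\in[c,e]$ is determined by $\delta(c',e)$.

(c) The $s$-panel of $c$ contains a unique chamber $c'$ closest to $e$, called its \emph{gate} towards $e$. If $v=\delta(c,e)$, then $\delta(c',e)=\min(v,sv)$, and $\delta(c'',e)=\max(v,sv)$ for all other chambers $c''$ of the panel.

\subsection{}\label{flag} For the ind-variety $\cB$ we refer to \cite{Mat} and \cite[Appendix A]{Lou}. Let $K\supseteq\kk$ be a field. Then $\cB(K)=G(K)/B(K)$, and $\delta$ is compatible with field extensions. For $e\in\cB(K)$ and $v\in W$, let $C_v(e)\subseteq\cB_K$ be the Schubert cell $\{c;\ \delta(c,e)=v\}$.

(a) The condition $\delta(c,c')\le v$ is closed in $\cB\times\cB$. The cell $C_v(e)$ is an affine space of dimension $\ell(v)$, and its closure is the projective variety $\bigcup_{u\le v}C_u(e)$.

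(b) The $s$-panels are the fibres of a $\mathbb P^1$-bundle $\pi_s$. If $sv>v$, then $\pi_s$ maps $C_v(e)$ isomorphically onto its image, and $C_{sv}(e)$ is an $\mathbb A^1$-bundle over the same image.

(c) There is a line bundle $\cL$ on $\cB$ such that, for all $K$, $e$ and $v$, the cell $C_v(e)$ is the nonvanishing locus of a section of $\cL$ on $\overline{C_v(e)}$. One takes the line bundle of a regular dominant weight, and a $G(K)$-translate of an extremal weight coordinate on the corresponding highest weight module.

(d) A residue of spherical type is the flag variety of a reductive group. Two such residues $R,R'$ are \emph{parallel} if they have the same walls in an apartment meeting both. In that case the projection $R'\to R$ moves each chamber by the distance $d(R,R')$, and it is an isomorphism of varieties. Indeed, after a translation $R=P_J/B$ and $R'=yP_{J'}/B$, where $y$ is minimal in its double coset and $yJ'y^{-1}=J$. The projection is then induced by conjugation by $y$ on the Levi subgroups.

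Two points of a closed ind-subvariety of $\cB^n$ lie in the same connected component if and only if they are joined in it by a finite chain of irreducible projective curves.

\subsection{}\label{load} Let $w$ have full support. The elements $w^{[N]}$ increase with $N$, and $w^{[N+N']}=w^{[N]}*\sigma^N(w^{[N']})$. It follows that
\begin{equation}\label{subadd}
|u*v|_w\le|u|_w+|v|_w+r,\qquad|\sigma^j(v)|_w\le|v|_w+r\quad(j\in\ZZ).
\end{equation}
So $m\mapsto|\delta(c,\theta^mc)|_w+2r$ is subadditive, and the limit $\lambda(\theta,w)$ exists. By \eqref{subadd}, changing $c$ changes this sequence by a bounded amount.

\section{Straight chambers}

In this section we show that straight chambers exist. The argument is adapted from \cite[\S4]{Mar}.

\begin{lem}\label{straight}
Every twisted Frobenius $\theta$ has a straight chamber.
\end{lem}
\begin{proof}
A flag variety of a reductive group has $H^i(\mathcal O)=0$ for $i>0$. Hence the Woods Hole formula \cite[Exp.~III, 6.12]{SGA} gives

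(a) every endomorphism of a spherical residue has a fixed point.

The map $\theta$ is an automorphism of the building, so it acts by a cellular isometry on the Davis realization. This is a CAT(0) complex with finitely many shapes of cells \cite{Da}. By \cite{Br}, $\theta$ either fixes a point or translates a geodesic line. For a point $p$ of the realization, let $R(p)$ be the spherical residue formed by the chambers containing $p$. If $\theta$ fixes $p$, then it fixes a chamber of $R(p)$ by (a), and this chamber is straight.

Otherwise choose $p$ on an axis of $\theta$ such that $R(\cdot)$ is constant on the axis near $p$, and put $R=R(p)$. Given $N\ge1$, choose an apartment containing the segment from $\theta^{-1}p$ to $\theta^{N+1}p$. A wall which meets a geodesic segment in more than one point contains it \cite[Lemma 3.4]{No}. So a wall through one of $p,\theta p,\dots,\theta^Np$ contains all of them, and every other wall meets the segment at most once. The distance between two residues is the number of walls separating them. Therefore $R$ and $\theta R$ are parallel, and $d(R,\theta^NR)=Nd(R,\theta R)$.

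By (a) and \S\ref{flag} (d), some $z\in R$ is the projection of $\theta z$ to $R$. Then
$$Nd(z,\theta z)=Nd(R,\theta R)=d(R,\theta^NR)\le d(z,\theta^Nz)$$
for all $N$, and so $z$ is straight.
\end{proof}

Put $\ell_0=d(z,\theta z)$ for a straight chamber $z$. For every chamber $c$ we have $\ell_0=\lim d(c,\theta^Nc)/N=\inf d(c,\theta^Nc)/N$. Hence $d(c,\theta c)\ge\ell_0$, with equality if and only if $c$ is straight. In that case $\delta(c,\theta^Nc)=x^{[N]}$, where $x=\delta(c,\theta c)$. In particular, $\lambda(\theta,w)$ depends only on $(W,S)$, $\sigma$, $x$ and $w$.

\section{Proof of Theorems \ref{main} and \ref{crit}}

\subsection{} For $c,c'\in X_{\le w}(\theta)$ we write $c\to c'$ if $\delta(c,\theta^Nc')\le w^{[N]}$ for some $N\ge1$. The inequality then holds for all larger $N$, and the relation $\to$ is reflexive and transitive.

\begin{lem}\label{curve}
If $c,c'$ lie in the same connected component of $X_{\le w}(\theta)$, then $c\to c'$.
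\end{lem}
\begin{proof}
We may assume that $c,c'$ lie on an integral projective curve $C\subseteq X_{\le w}(\theta)$. Choose $N$ with $q^N>\deg(\cL|_C)$. Let $K$ be the function field of $C$, let $\eta\in C(K)$ be the generic point, and put $K'=K^{q^N}$. Since $\theta=\alpha\circ\Fr$, the point $e=\theta^N\eta$ lies in $\cB(K')$.

Let $v$ be the value of $\delta(\cdot,e)$ at the generic point of the integral curve $C_{K'}$. By \S\ref{flag} (c), the points of $C_{K'}$ where $\delta(\cdot,e)\ne v$ are the zeros of a nonzero section of $\cL$. So their degrees over $K'$ are at most $\deg(\cL|_C)$. On the other hand, $\eta$ defines a closed point of $C_{K'}$ of degree $[K:K']=q^N$. Hence
$$v=\delta(\eta,\theta^N\eta)\le w^{[N]}.$$
By the definition of $v$, the closed condition $\delta(c_1,\theta^Nc_2)\le w^{[N]}$ now holds at the generic point of $C\times C$. Thus it holds everywhere on $C\times C$.
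\end{proof}

\begin{prop}\label{conn}
Let $c,c'\in X_{\le w}(\theta)$. If $c\to c'$ and $c'\to c$, then $c$ and $c'$ lie in the same connected component.
\end{prop}

\begin{prop}\label{nonempty}
If $w$ has full support and $\lambda(\theta,w)\le1$, then $X_{\le w}(\theta)\ne\emptyset$.
\end{prop}

These are proved in Sections \ref{sec conn} and \ref{sec nonempty} respectively.

\subsection{} Theorem \ref{crit} is the combination of Lemma \ref{curve} and Proposition \ref{conn}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=X_{\le w}(\theta)$ and $\lambda=\lambda(\theta,w)$. If $c\in X$, then $\delta(c,\theta^mc)\le w^{[m]}$ for all $m$, so $\lambda\le1$. This proves (i). In the other two cases $X\ne\emptyset$ by Proposition \ref{nonempty}.

Suppose $\lambda<1$, and let $c,c'\in X$. For large $N$, \eqref{subadd} gives
$$|\delta(c,\theta^Nc')|_w\le|\delta(c,c')|_w+|\delta(c',\theta^Nc')|_w+r\le N.$$
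So $c\to c'$, and likewise $c'\to c$. Now (iii) follows from Proposition \ref{conn}.

Suppose finally that $X$ is nonempty and has finitely many components. As $\theta^r$ preserves $X$, there exist $c\in X$ and a positive multiple $m$ of $r$ such that $c$ and $\theta^mc$ lie in one component. By Lemma \ref{curve}, $\delta(c,\theta^{N+m}c)\le w^{[N]}$ for some positive multiple $N$ of $r$. Then $\delta(c,\theta^{i(N+m)}c)\le w^{[iN]}$ for all $i\ge1$, and $\lambda\le N/(N+m)<1$. This proves (ii).
\end{proof}

\section{The variety $Y(\bs)$}

Here we replace points of $X_{\le w}(\theta)$ by periodic walks, and show when such a walk can be moved closer to a given straight chamber.

\subsection{}\label{loops} A \emph{periodic word} of period $n\ge1$ is a sequence $\bs=(s_t)_{t\in\ZZ}$ in $S\cup\{1\}$ with $s_{t+n}=\sigma(s_t)$. For $t\le t'$ put $\bs(t,t')=s_{t+1}*\cdots*s_{t'}$. Every $w\in W$ equals $\bs(0,n)$ for some $\bs$, and then $\bs(0,Nn)=w^{[N]}$.

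A \emph{path} for $\bs$ is a map $p$ from an interval of $\ZZ$ to the set of chambers such that $\delta(p(t-1),p(t))\le s_t$. A \emph{loop} is a path $\gamma$ defined on $\ZZ$ with $\gamma(t+n)=\theta\gamma(t)$. Through $(\gamma(0),\dots,\gamma(n))$ the loops form a closed ind-subvariety $Y(\bs)$ of $\cB^{n+1}$. The morphism $\gamma\mapsto\gamma(0)$ maps $Y(\bs)$ onto $X_{\le w}(\theta)$, where $w=\bs(0,n)$.

A \emph{transition} from a loop $\gamma$ to a loop $\gamma'$ is a path on $\ZZ$ which agrees with $\gamma$ for $t\ll0$ and with $\gamma'$ for $t\gg0$. By periodicity and \S\ref{build} (a), one exists if and only if $\gamma(0)\to\gamma'(0)$. So Lemma \ref{curve} has the following consequence.

\begin{cor}\label{trans}
Two loops in one connected component of $Y(\bs)$ are joined by transitions in both directions.
\end{cor}

Let $m(\gamma)$ be the number of $t\in[1,n]$ with $\gamma(t-1)\ne\gamma(t)$. Then $m(\gamma)\ge d(\gamma(0),\theta\gamma(0))\ge\ell_0$. We say $\gamma$ is \emph{minimal} if $m(\gamma)=\ell_0$. In that case $\gamma(0)$ is straight.

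\subsection{} Fix a straight chamber $z$. For $t\in\ZZ$ and $\gamma\in Y(\bs)$ we set
$$z_t=\theta^{\lceil t/n\rceil}z,\qquad u_\gamma(t)=\delta(\gamma(t),z_t),\qquad D(\gamma)=\sum_{t=1}^n\ell(u_\gamma(t)).$$
Thus $z_0=z$, $z_1=\dots=z_n=\theta z$, and $u_\gamma(t+n)=\sigma(u_\gamma(t))$. We write $u_{\gamma'}\le u_\gamma$ if this holds at every $t$.

Consider a step from $c$ to $c'$ inside an $s$-panel, where $s\in S$ and possibly $c=c'$. Relative to a chamber $e$, we say the step is \emph{down} if only $c'$ is the gate towards $e$, \emph{up} if only $c$ is the gate, and \emph{level} if neither is. A step with label $1$ is of none of these kinds. The step of a loop from time $t-1$ to time $t$ is always considered relative to $z_t$.

The \emph{completion} of $\gamma$ is the sequence obtained by concatenating a chosen minimal gallery from $z$ to $\gamma(0)$, the steps $\gamma(0),\dots,\gamma(n)$, and a chosen minimal gallery from $\gamma(n)$ to $\theta z$. Its steps are considered relative to $\theta z$.

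\begin{lem}\label{descent}
Assume $\gamma$ minimizes $D$ on its connected component in $Y(\bs)$. Then $\gamma$ is minimal, and its completion has no level step. In particular, every connected component of $Y(\bs)$ contains a minimal loop.
\end{lem}
\begin{proof}
The set $Y_\gamma=\{\gamma'\in Y(\bs);\ u_{\gamma'}=u_\gamma\}$ is closed in $\prod_{t=0}^nC_{u_\gamma(t)}(z_t)$, so it is affine. We claim

(a) $Y_\gamma$ has dimension zero at $\gamma$.

Otherwise $Y_\gamma$ contains an irreducible curve through $\gamma$. Its closure in $Y(\bs)$ is projective, so it contains a loop $\gamma'\notin Y_\gamma$. By \S\ref{flag} (a) we have $u_{\gamma'}\le u_\gamma$. Hence $D(\gamma')<D(\gamma)$, a contradiction.

Put $u=u_\gamma(0)$ and $l=\ell(u)$. Write the completion as $e_0,\dots,e_{2l+n}$, so that $e_0=z$, $e_{l+t}=\gamma(t)$ for $0\le t\le n$, and $e_{2l+n}=\theta z$. Suppose it has $a$ up steps and $h$ level steps. The distance to $\theta z$ drops from $\ell_0$ to $0$, so there are $a+\ell_0$ down steps. Exactly $2l+m(\gamma)$ steps change the chamber, whence
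\begin{equation}\label{count}
2l+m(\gamma)\le2a+\ell_0+h.
\end{equation}

Let $Z$ be the variety of sequences $(e_i')$ such that $e_0'=z$, each $\delta(e'_{i-1},e'_i)$ is at most the label of the $i$-th step, and $\delta(e_i',\theta z)=\delta(e_i,\theta z)$ for all $i$. By \S\ref{flag} (b), each up or level step contributes an $\mathbb A^1$-bundle and every other step an isomorphism. So $Z$ is irreducible of dimension $a+h$.

Let $Z^\circ\subseteq Z$ be the open neighbourhood of $(e_i)$ on which the first $l$ steps change the chamber. On $Z^\circ$ we have $\delta(e'_l,z)=u$, and the whole sequence is determined by $e'_l,\dots,e'_{l+n}$. Now $\theta e'_l$ and $e'_{l+n}$ define two morphisms $Z^\circ\to C_{\sigma(u)}(\theta z)\cong\mathbb A^l$. The locus where they agree is cut out by $l$ equations, contains $(e_i)$, and maps injectively to $Y_\gamma$. By (a) and \eqref{count},
$$0\ge a+h-l\ge\tfrac12\,(m(\gamma)-\ell_0+h).$$
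Therefore $m(\gamma)=\ell_0$ and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Part (i) follows from Lemma \ref{descent}. For (ii), we first show

(a) $\{c\}$ is a connected component of $X_{\le x}(\theta)$.

Let $c_1$ lie in the component of $c$. By Lemma \ref{curve}, for large $N$ we have $\delta(c,\theta^Nc_1)\le x^{[N]}$ and $d(\theta^Nc_1,\theta^{2N}c)\le N\ell_0$. Since $d(c,\theta^{2N}c)=2N\ell_0$, it follows that $\theta^Nc_1\in[c,\theta^{2N}c]$ and $\delta(c,\theta^Nc_1)=x^{[N]}=\delta(c,\theta^Nc)$. So $c_1=c$ by \S\ref{build} (b), and (a) holds.

Let $\bs$ be given by a reduced word for $x$, or by the single letter $1$ if $x=1$. There is a unique loop $\gamma$ with $\gamma(0)=c$, and by (a) it is a connected component of $Y(\bs)$. Apply Lemma \ref{descent} with $z=c'$. The completion runs from $c'$ through $c$ and $\theta c$ to $\theta c'$, and has no level step. So each step with label $s$ multiplies $\delta(\cdot,\theta c')$ on the left by $s$. This gives $\delta(c,\theta c')=x\sigma(u)$ and $\delta(c',\theta c')=u^{-1}x\sigma(u)$.

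The same argument applies to $\theta^N$, which is a twisted Frobenius over $\FF_{q^N}$. Hence $\delta(c,\theta^Nc')=x^{[N]}\sigma^N(u)$ and $\delta(c',\theta^Nc')=u^{-1}x^{[N]}\sigma^N(u)$. Exchanging $c$ and $c'$, we get
$$\delta(c',\theta^Nc)=\delta(c',\theta^Nc')\sigma^N(u^{-1})=u^{-1}x^{[N]}.$$
Now (ii) follows from Theorem \ref{crit}.
\end{proof}

\section{The operator $\Pi$}

We keep $\bs$ and $z$ as above, and attach to a loop $\gamma$ a loop $\Pi\gamma$ which follows $z$ greedily.

\subsection{}\label{behind} A chamber $c$ is \emph{behind $z$ at time $t$} if $z_t\in[c,z_T]$ for all $T\ge t$. A path $p$ is \emph{behind $z$} if $p(t)$ is behind $z$ at time $t$ for every $t$. As $z$ is straight, we have:

(a) If $c$ is behind $z$ at time $t$, then so is every chamber of $[c,z_t]$, and $c$ is behind $z$ at all later times. Moreover $\delta(c,z_T)=\delta(c,z_t)*\delta(z_t,z_T)$ for $T\ge t$.

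Replacing $z$ by the straight chamber $\theta^Nz$ replaces $z_t$ by $z_{t+Nn}$. For any $c$ and $t$, the integer $d(c,z_{t+Nn})-N\ell_0$ is nonincreasing in $N\ge0$ and is at least $-d(c,z_t)$. So it is eventually constant, which means that $c$ is behind $\theta^Nz$ at time $t$ for large $N$. Also, $c$ is behind $z$ at time $t$ if and only if $\theta c$ is so at time $t+n$. Hence:

(b) Any given loop or transition is behind $\theta^Nz$ for all large $N$.

Let $c$ be behind $z$ at time $t_0$. The \emph{pursuit} of $z$ from $(c,t_0)$ is the path $P$ on $[t_0,\infty)$ such that $P(t_0)=c$ and $P(t)$ is the gate towards $z_t$ of the $s_t$-panel of $P(t-1)$. If $s_t=1$ we put $P(t)=P(t-1)$. By induction, $P(t)\in[c,z_t]$ and $P$ is behind $z$. By (a) and \S\ref{build} (c),
\begin{equation}\label{rec}
\delta(P(t),z_t)=\Phi_t\bigl(\delta(P(t-1),z_{t-1})\bigr),
\end{equation}
where $\Phi_t(v)=\min(v',s_tv')$ with $v'=v*\delta(z_{t-1},z_t)$. The maps $\Phi_t:W\to W$ preserve the Bruhat order.

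\begin{lem}\label{compare}
Let $p$ be a path on $[t_0,t_1]$ which is behind $z$, and let $P_t$ be the pursuit from $(p(t),t)$. Then for $T\ge t_1$,
$$\delta(P_{t_0}(T),z_T)\le\delta(P_{t_1}(T),z_T).$$
If equality holds, then $P_{t_0}(T)=P_{t_1}(T)$.
\end{lem}
\begin{proof}
It is enough to treat $t_1=t_0+1$. Then $P_{t_0}(t_1)$ is equal to $p(t_1)$ or is the gate of a panel containing $p(t_1)$. In either case it lies in $[p(t_1),z_{t_1}]$. This gives the inequality for $T=t_1$, and \eqref{rec} gives it for $T>t_1$. Both $P_{t_0}(T)$ and $P_{t_1}(T)$ lie in $[p(t_1),z_T]$. So the last assertion follows from \S\ref{build} (b).
\end{proof}

\subsection{} Let $\gamma$ be a loop behind $z$, and let $P_t$ be the pursuit from $(\gamma(t),t)$. Fix $T$. By Lemma \ref{compare}, $\delta(P_t(T),z_T)$ can only decrease as $t\to-\infty$, and the chamber $P_t(T)$ is eventually constant. We denote its final value by $\Pi\gamma(T)$.

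Since $P_{t+n}(T+n)=\theta P_t(T)$, the path $\Pi\gamma$ is a loop. For the same reason, $P_t(T)=\Pi\gamma(T)$ as soon as $T-t$ exceeds a constant independent of $T$.

\begin{lem}\label{Pi}
Let $\gamma,\gamma'$ be loops behind $z$.

(1) $\Pi\gamma$ is minimal and behind $z$, and there is a transition from $\gamma$ to $\Pi\gamma$ which is behind $z$.

(2) $u_{\Pi\gamma}\le u_\gamma$, and $D(\Pi\gamma)<D(\gamma)$ unless $\Pi\gamma=\gamma$.

(3) If $u_{\gamma'}\le u_\gamma$, then $u_{\Pi\gamma'}\le u_{\Pi\gamma}$.

(4) Suppose some transition from $\gamma$ to $\gamma'$ is behind $z$. Then $u_{\Pi\gamma}\le u_{\Pi\gamma'}$, and equality implies $\Pi\gamma=\Pi\gamma'$. In particular, $\Pi\gamma=\Pi\gamma'$ if such transitions exist in both directions.

(5) Suppose $\gamma$ is minimal. Then every step of $\gamma$ which changes the chamber is down. Moreover, $\Pi\gamma=\gamma$ if and only if $\gamma$ has no level step.
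\end{lem}
\begin{proof}
For any loop behind $z$, the distance to $\theta z$ drops by exactly $\ell_0$ between the times $0$ and $n$. Every step of $\Pi\gamma$ which changes the chamber is down, so $\Pi\gamma$ is minimal. Following $\gamma$ up to time $0$ and $P_0$ afterwards gives the transition in (1).

Since $P_T(T)=\gamma(T)$, (2) follows from Lemma \ref{compare}. Part (3) follows from \eqref{rec}. For (4), apply Lemma \ref{compare} to the transition, with $t_0\ll0\ll t_1\ll T$, and use periodicity.

If $\gamma$ is minimal, it must achieve the drop by $\ell_0$ with $\ell_0$ changes of chamber, so all of them are down. Hence $\gamma$ has no level step if and only if each of its steps with label in $S$ ends at the gate. This is equivalent to $\Pi\gamma=\gamma$, and (5) follows.
\end{proof}

\section{Proof of Proposition \ref{conn}}\label{sec conn}

The heart of the proof is the following statement.

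\begin{prop}\label{key}
Let $\gamma\in Y(\bs)$ be minimal and behind $z$. Then $\gamma$ and $\Pi\gamma$ lie in the same connected component of $Y(\bs)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{conn}]
Choose $\bs$ with $\bs(0,n)=w$, and lift $c,c'$ to loops $\gamma,\gamma'$. They are joined by transitions in both directions, and it suffices to connect them in $Y(\bs)$. By Lemma \ref{descent} and Corollary \ref{trans}, we may replace them by minimal loops in their components. By \S\ref{behind} (b), we may choose $z$ such that both loops and both transitions are behind $z$. Then $\Pi\gamma=\Pi\gamma'$ by Lemma \ref{Pi} (4). By Proposition \ref{key}, this loop lies in the component of $\gamma$ and in that of $\gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on $D(\gamma)$. By Lemma \ref{Pi} (5), we may assume that $\gamma$ has a level step. Define a periodic word $\bs'$ by
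$$s'_t=\begin{cases}s_t,&\text{if the step from $\gamma(t-1)$ to $\gamma(t)$ is down or level;}\\ 1,&\text{otherwise.}\end{cases}$$
Then $Y(\bs')\subseteq Y(\bs)$, and $\gamma\in Y(\bs')$ by Lemma \ref{Pi} (5). For $N\ge0$, let $\Pi'_N$ and $D_N$ be the operator $\Pi$ and the function $D$ attached to $\bs'$ and $\theta^Nz$. Put $\gamma_1=\Pi'_0\gamma$.

The loop $\gamma$ still has a level step as a loop for $\bs'$. So by Lemma \ref{Pi}, $\gamma_1$ is minimal and behind $z$, $u_{\gamma_1}\le u_\gamma$, and $D(\gamma_1)<D(\gamma)$. Moreover, there is a transition from $\gamma$ to $\gamma_1$ which is behind $z$, and it is also a path for $\bs$. Now parts (3) and (4) of Lemma \ref{Pi} give $\Pi\gamma_1=\Pi\gamma$. By the induction hypothesis, it only remains to show

(a) $\gamma_1$ lies in the connected component $A$ of $\gamma$ in $Y(\bs')$.

We first claim

(b) $\bs'(t_0,t)*u_\gamma(t)=\delta(\gamma(t_0),z_t)$ for all $t_0\le t$.

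This is clear for $t_0=t$. Assume it holds for $t_0$, and put $s=s'_{t_0}$ and $v=\delta(\gamma(t_0-1),z_t)$. If $s=1$, then $\gamma(t_0-1)=\gamma(t_0)$ and there is nothing to do. Otherwise $\gamma(t_0-1)$ is not the gate of its $s$-panel towards $z_{t_0}$, so $s$ is a prefix of $\delta(\gamma(t_0-1),z_{t_0})$. The latter is a prefix of $v$, because $\gamma$ is behind $z$. Hence $sv<v$. As $\delta(\gamma(t_0),z_t)\in\{v,sv\}$, we get $s*\delta(\gamma(t_0),z_t)=v$. So (b) holds for $t_0-1$, and (b) is proved.

Next we claim

(c) $\Pi'_N\gamma=\gamma_1$ for all $N\ge0$.

Fix $t_0$. By (b), $\bs'(t_0,t)$ is a prefix of $\delta(\gamma(t_0),z_t)$. Let $Q(t)\in[\gamma(t_0),z_t]$ be the chamber corresponding to it. Since $Q$ does not involve $N$, it suffices to show that $Q$ is the pursuit of $\theta^Nz$ from $(\gamma(t_0),t_0)$ for the word $\bs'$.

Let $t>t_0$ and $e=z_{t+Nn}$. Both $Q(t-1)$ and $Q(t)$ lie in $[\gamma(t_0),e]$. If $\bs'(t_0,t)>\bs'(t_0,t-1)$, then $Q(t)$ is $s'_t$-adjacent to $Q(t-1)$ and closer to $e$, so it is the gate towards $e$. Otherwise $Q(t)=Q(t-1)$. If in this case $s'_t\ne1$, then $\bs'(t_0,t)s'_t<\bs'(t_0,t)$. So the $s'_t$-panel of $Q(t)$ contains a chamber of $[\gamma(t_0),e]$ which is farther from $e$, and again $Q(t)$ is the gate. This proves (c).

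Let $\xi\in A$. By Corollary \ref{trans}, $\xi$ and $\gamma$ are joined by transitions for $\bs'$ in both directions. For large $N$ these are behind $\theta^Nz$. So Lemma \ref{Pi} (4) and (c) give

(d) for each $\xi\in A$, we have $\Pi'_N\xi=\gamma_1$ for all large $N$.

By \S\ref{behind}, the integer $D_N(\xi)-Nn\ell_0$ is nonincreasing in $N$ and eventually constant. Let $\beta(\xi)$ be its final value, and define $\beta(\gamma_1)$ in the same way. By (d) and Lemma \ref{Pi} (2), $\beta(\xi)\ge\beta(\gamma_1)$ for all $\xi\in A$. Hence $\beta$ attains a minimum on $A$, say at $\xi_0$.

Choose $N$ so large that $\xi_0$ is behind $\theta^Nz$ and $\Pi'_N\xi_0=\gamma_1$. For every $\xi\in A$ we then have
$$D_N(\xi_0)-Nn\ell_0=\beta(\xi_0)\le\beta(\xi)\le D_N(\xi)-Nn\ell_0.$$
Thus $\xi_0$ minimizes $D_N$ on $A$. By Lemma \ref{descent}, applied to $\bs'$ and $\theta^Nz$, the loop $\xi_0$ is minimal and has no level step. So $\xi_0=\Pi'_N\xi_0=\gamma_1$ by Lemma \ref{Pi} (5). This proves (a), and with it the proposition.
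\end{proof}

\section{Proof of Proposition \ref{nonempty}}\label{sec nonempty}

In this section $w$ has full support, $\bs$ is a periodic word with $\bs(0,n)=w$, and $z$ is a straight chamber. Let $P$ be the pursuit of $z$ from $(z,0)$. We show that if the variety is empty, then $P$ falls behind at a linear rate.

\begin{lem}\label{lag}
If $X_{\le w}(\theta)=\emptyset$, then $d(P(jn),\theta^jz)\ge j$ for all $j\ge0$.
\end{lem}
\begin{proof}
Put $v_j=\sigma^{-j}(\delta(P(jn),\theta^jz))$. By \eqref{rec}, $v_{j+1}=\Phi(v_j)$ for the order-preserving map $\Phi=\sigma^{-1}\Phi_n\cdots\Phi_1$. Since $v_0=1$, we have $v_0\le v_1\le v_2\le\cdots$. It suffices to show that these inequalities are strict.

Suppose $v_j=v_{j+1}$. The chambers $P((j+1)n)$ and $\theta P(jn)$ lie in $[z,\theta^{j+1}z]$, and they have the same position relative to $\theta^{j+1}z$. So they are equal. Then $\delta(P(jn),\theta P(jn))\le\sigma^j(w)$. Hence $\theta^{-j}P(jn)\in X_{\le w}(\theta)$, a contradiction.
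\end{proof}

\begin{proof}[Proof of Proposition \ref{nonempty}]
Assume $X_{\le w}(\theta)=\emptyset$. We claim

(a) if $m\le N$ are positive multiples of $r$ with $\delta(z,\theta^mz)\le w^{[N]}$, then $N\le(N-m)\ell_0$.

Define a path $p$ on $[0,\infty)$ as follows. It stays at $z$ during $[0,Nn]$. For $i\ge0$, during $[(i+1)Nn,(i+2)Nn]$ it runs along a minimal gallery from $\theta^{im}z$ to $\theta^{(i+1)m}z$. This is possible because the corresponding part of $\bs$ contains a reduced word for $\delta(z,\theta^mz)$. As $m\le N$, the path $p$ is behind $z$. Lemma \ref{lag} and Lemma \ref{compare}, with $t_0=0$ and $t_1=T=(i+1)Nn$, give
$$(i+1)N\le d(P(T),z_T)\le d(p(T),z_T)=((i+1)N-im)\ell_0.$$
Letting $i\to\infty$, we obtain (a).

Now let $m$ be a positive multiple of $r$, and let $N$ be the least multiple of $r$ which is at least $\max(m,|\delta(z,\theta^mz)|_w)$. Since $\lambda(\theta,w)\le1$, we have $N/m\to1$ as $m\to\infty$. This contradicts (a).
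\end{proof}

\section{Two special cases}

\subsection{}\label{affine} We first compute $\lambda$ in the setting of \cite{N}. Let $H$ be an unramified adjoint simple group over $\FF_q((t))$, and let $\sigma$ be its Frobenius on $H(L)$, where $L=\kk((t))$. Let $I\subseteq H(\kk[[t]])$ be the standard Iwahori subgroup, $W_0$ the finite Weyl group and $W\rtimes\Omega$ the Iwahori-Weyl group. The variety of Iwahori subgroups of $H(L)$ is a Kac-Moody flag variety $\cB$ of affine type \cite[\S9]{PR}. Let $\eta:H(L)\to\Omega$ be the natural map, let $\mu\ne0$ be a dominant cocharacter, and put $\tau=\eta(t^\mu)$.

The variety $X_{\preceq\mu}(b)$ can only meet those components of the affine Grassmannian which are indexed by $(\sigma-1)^{-1}(\tau-\eta(b))\subseteq\Omega$. Fix such a component. After $\sigma$-conjugating $b$ it is the neutral one, and then $\eta(b)=\tau$. The map $\theta(gI)=b\sigma(g)\dot\tau^{-1}I$ is a twisted Frobenius of $\cB$, which acts on $W$ by $\mathrm{Ad}(\tau)\circ\sigma$. The preimage of $X_{\preceq\mu}(b)$ in $\cB$ is $X_{\le w}(\theta)$, where $w\tau$ is the longest element of $W_0t^\mu W_0$.

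Put $\mu_N=\mu+\sigma(\mu)+\dots+\sigma^{N-1}(\mu)$. Then $w^{[N]}\tau\sigma(\tau)\cdots\sigma^{N-1}(\tau)$ is the longest element of $W_0t^{\mu_N}W_0$. The difference $\mu_N-N\mu^\diamond$ is bounded, where $\mu^\diamond$ is the Galois average of $\mu$. In particular $w$ has full support. Likewise, the Cartan invariant of $b\sigma(b)\cdots\sigma^{m-1}(b)$ differs by a bounded amount from $m\nu_b$, where $\nu_b$ is the Newton point. The Bruhat order on $W_0$-double cosets is the dominance order, and $\Omega$ is finite. Therefore
$$\lambda(\theta,w)=\max_i\frac{\langle\omega_i,\nu_b\rangle}{\langle\omega_i,\mu^\diamond\rangle},$$
where $\omega_i$ runs over the fundamental weights.

By Theorem \ref{main}, $X_{\preceq\mu}(b)$ meets the chosen component if and only if $\nu_b\le\mu^\diamond$. The intersection is connected if all coroot coefficients of $\mu^\diamond-\nu_b$ are positive. This recovers the nonemptiness criterion of \cite{RR}, \cite{KR} and \cite{Ga} in equal characteristic, as well as \cite[Theorem 1.1]{N}.

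\subsection{} We end with the example in indefinite type.

\begin{proof}[Proof of Theorem \ref{orbits}]
Take the generalized Cartan matrix of size $2m$ whose off-diagonal entries are all $-2$. Then $W$ is the free product of groups $\langle a_i\rangle$ of order two, with $i\in\ZZ/2m\ZZ$. Put
$$x=a_1a_2\cdots a_{2m},\qquad w=\bigl((a_1a_3\cdots a_{2m-1})(a_2a_4\cdots a_{2m})\bigr)^m.$$
Let $\theta=\dot x\circ\Fr$, where $\dot x\in G(\FF_q)$ lifts $x$. Define chambers $c_i$ for $i\in\ZZ$ by $c_i=a_1\cdots a_iB$ for $0\le i<2m$ and $c_{i+2m}=\theta c_i$. The incidence graph of chambers and panels is a tree, in which $\theta$ translates the line through the $c_i$. So the $c_i$ are exactly the straight chambers.

For $i<j$ we have $\delta(c_i,c_j)=a_{i+1}\cdots a_j$, and the indices in this word alternate in parity. The reduced word of $w^{[N]}=w^N$ consists of $2mN$ blocks, formed alternately by all odd and by all even letters. Each block can supply only one letter of $a_{i+1}\cdots a_j$, and it can supply any letter of its parity. Hence
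$$\delta(c_i,c_j)\le w^{[N]}\iff j-i\le\begin{cases}2mN,&\text{if $i$ is even;}\\ 2mN-1,&\text{if $i$ is odd.}\end{cases}$$
So $c_i\in X_{\le w}(\theta)$ if and only if $i$ is even, and $c_i\to c_j$ fails for even $i<j$. By Theorem \ref{crit} and Theorem \ref{comb} (i), the $c_i$ with $i$ even represent the connected components, each exactly once.

An element of $G(\kk)$ commuting with $\theta$ permutes the straight chambers and preserves $\delta(c,\theta c)$. We have $\delta(c_i,\theta c_i)=\delta(c_j,\theta c_j)$ only if $i\equiv j\pmod{2m}$. On the other hand, $\dot x$ commutes with $\theta$ and sends $c_i$ to $c_{i+2m}$. So there are exactly $m$ orbits.
\end{proof}

\end{document}
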